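\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\cl}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title{\bf A short proof of the spectral characterization\\ of recurrent subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
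We give a short proof of a theorem of L\'opez-Mart\'inez: {\em a quasi-rigid operator on a Banach space has a recurrent subspace if and only if its essential spectrum meets the closed unit disk}. Real and complex spaces, separable or not, are treated together. The subspace is built one dimension at a time by preserving a single strict inequality, with no Schauder expansions or perturbations of basic sequences. The converse follows from the spectral radius formula and a choice of signs. The same lemmas show that a hypercyclic operator has a hypercyclic subspace if and only if it has a recurrent one.
\end{abstract}

\section{Introduction}

A classical problem of {\em Linear Dynamics} asks when the vectors with a given dynamical behaviour contain, up to the zero vector, an infinite-dimensional closed subspace. For {\em hypercyclicity}, Gonz\'alez, Le\'on-Saavedra and Montes-Rodr\'iguez \cite{GLM} solved it for weakly mixing operators on complex Banach spaces: such a subspace exists exactly when the essential spectrum meets the closed unit disk. For {\em recurrence}, L\'opez-Mart\'inez \cite{Lo} obtained the same answer for quasi-rigid operators, and he extended both theorems to real spaces.

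Our purpose is to simplify the proof of his results. The idea is easiest to see for complex scalars. The spectral condition provides a number $\lambda$, $|\lambda|\leq1$, with approximate eigenvectors in every closed subspace of finite codimension. Consider finitely many times $l$ and a finite-dimensional subspace $G$ such that
\[
\big\|(T^{l}-\lambda^{l})|_G\big\|<3 .
\]
This inequality survives when we add to $G$ a suitable approximate eigenvector, because $T^l-\lambda^l$ almost annihilates that vector. It also holds for any new time $l$ at which $T^l$ is close to the identity on $G$. Alternating these two steps produces the recurrent subspace.

Section~\ref{Sec:notation} fixes the notation and reviews the earlier proofs, and Section~\ref{Sec:results} states the results. The spectral condition is shown to be sufficient in Section~\ref{Sec:sufficient} and necessary in Section~\ref{Sec:necessary}. Section~\ref{Sec:further} deals with hypercyclic subspaces. General references are \cite{BM,GP}.

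\section{Notation and basic concepts}\label{Sec:notation}

\subsection{General background}

Throughout, $X$ is an infinite-dimensional Banach space over $\KK=\RR$ or $\CC$, and $T$ belongs to the algebra $\Lc(X)$ of bounded operators on $X$. Subspaces are linear, and an {\em increasing sequence} is a strictly increasing sequence of positive integers.

A vector $x$ is {\em recurrent} if $T^{k_n}x\to x$ along some increasing sequence $(k_n)$, and {\em hypercyclic} if its orbit $\{T^nx:n\geq0\}$ is dense. A {\em recurrent} (resp.\ {\em hypercyclic}) {\em subspace} is an infinite-dimensional closed subspace whose non-zero vectors are recurrent (resp.\ hypercyclic). The operator $T$ is {\em hypercyclic} if it has a hypercyclic vector, and {\em weakly mixing} if $T\oplus T$ is hypercyclic, in which case so is $T$. Following \cite{GLP}, $T$ is {\em quasi-rigid with respect to} an increasing sequence $(k_n)$ if the subspace $\{y\in X:T^{k_n}y\to y\}$ is dense.

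If $\KK=\CC$ we put $\til X=X$ and $\til T=T$. If $\KK=\RR$ we let $\til X=X+iX$, with the norm $\|x+iy\|=\sup_{t\in\RR}\|x\cos t-y\sin t\|$, and $\til T(x+iy)=Tx+iTy$. In both cases $X\subset\til X$ isometrically. The {\em essential spectrum} $\sigma_e(\til T)$ is the spectrum of the class $[\til T]$ in the Calkin algebra, the quotient of $\Lc(\til X)$ by the compact operators. The closed unit disk is denoted by $\cl\DD$.

An operator $S$ is {\em upper semi-Fredholm} if it is bounded below on some closed subspace of finite codimension; equivalently, if it has closed range and finite-dimensional kernel. Its {\em index} is $\operatorname{ind}S=\dim\operatorname{Ker}S-\operatorname{codim}\operatorname{Ran}S\in\ZZ\cup\{-\infty\}$, and $S$ is {\em Fredholm} if this index is finite. We use two textbook facts.
\begin{enumerate}[(F1)]
\item {\em Atkinson's theorem}: $\lambda\in\sigma_e(\til T)$ if and only if $\til T-\lambda$ is not Fredholm.
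\item The index is locally constant, for the operator norm, on the set of upper semi-Fredholm operators; see \cite[Theorem~IV.5.17]{Kato} or \cite[Section~2.c]{LT}.
\end{enumerate}

\subsection{Earlier proofs}

The proof in \cite{Lo} follows the hypercyclic theory of \cite{Mo,GLM,LM} and has four parts.
\begin{enumerate}[--]
\item A compact perturbation of $T$ with an infinite-dimensional eigenspace yields a decreasing chain of subspaces on which certain powers of $T$ are uniformly bounded.
\item A basic sequence is extracted from this chain and perturbed into an equivalent basic sequence of recurrent vectors.
\item For the converse, a divergent orbit is built from a basic sequence that is null for a countable family of compact operators, as in \cite[Section~8.3]{BM}.
\item For real spaces, that construction is redone in the complexification, and a lemma due to Johnson brings closed subspaces of $\til X$ back to $X$.
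\end{enumerate}
Saavedra and Stadlbauer \cite{SS} refined this technique to allow limits other than the identity.

The closest work to ours is that of Barbosa \cite{Ba}, who removed weak mixing from the theorem of \cite{GLM} on complex spaces. He chooses approximate eigenvectors directly in a dense subspace, after the relevant times have been fixed, and then estimates the tails of the resulting basic sequence. For necessity he reduces the problem, through the Calkin algebra, to a criterion of Le\'on-Saavedra--M\"uller and Menet \cite{LM,Me}, and for recurrence he relies on \cite{Lo}. Our proof shares his order of choices and his first step in the Calkin algebra. It needs neither the tail estimates nor that criterion.

\section{Recurrent subspaces}\label{Sec:results}

The main theorem is \cite[Theorems~3.3 and~3.4(b)]{Lo}, including the non-separable case.

\begin{theorem}[\textbf{\cite{Lo}}]\label{The:main}
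Let $X$ be a real or complex Banach space and let $T\in\Lc(X)$ be quasi-rigid with respect to $(k_n)$. The following are equivalent:
\begin{enumerate}[{\em(i)}]
\item $T$ has a recurrent subspace;
\item $T^{l_n}x\to x$ for all $x\in E$, for some infinite-dimensional closed subspace $E\subset X$ and some increasing sequence $(l_n)$;
\item $\sup_n\|T^{l_n}|_E\|<\infty$ for some infinite-dimensional closed subspace $E\subset X$ and some increasing sequence $(l_n)$;
\item $\sigma_e(\til T)\cap\cl\DD\neq\varnothing$.
\end{enumerate}
Moreover, in {\em(ii)} one can take $(l_n)$ to be a subsequence of $(k_n)$.
\end{theorem}

The sufficient condition \cite[Theorem~3.2]{Lo}, on which the original proof rests, now becomes a consequence. The subspaces in it no longer have to be nested.

\begin{corollary}\label{Cor:sufficient}
Let $T$ be quasi-rigid with respect to $(k_n)$, and suppose that $\sup_n\|T^{k_n}|_{E_n}\|<\infty$ for some infinite-dimensional closed subspaces $E_n\subset X$. Then statement {\em(ii)} of Theorem~\ref{The:main} holds along a subsequence of $(k_n)$.
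\end{corollary}

We also recover the hypercyclic results. For weakly mixing operators the next theorem is due to \cite{GLM} and \cite[Theorem~3.4(a) and Corollary~3.5]{Lo}. Without weak mixing, the equivalence of (b), (c) and (d) is in \cite[Section~7.2]{Lo}, and (a) was added in \cite{Ba} for complex scalars.

\begin{theorem}\label{The:hyp}
Let $X$ be a real or complex separable Banach space and let $T\in\Lc(X)$ be hypercyclic. The following are equivalent:
\begin{enumerate}[{\em(a)}]
\item $T$ has a hypercyclic subspace;
\item $T$ has a recurrent subspace;
\item $T^{l_n}x\to0$ for all $x\in E$, for some infinite-dimensional closed subspace $E\subset X$ and some increasing sequence $(l_n)$;
\item any of the statements {\em(ii)}, {\em(iii)}, {\em(iv)} of Theorem~\ref{The:main} holds.
\end{enumerate}
\end{theorem}

\section{Sufficiency of the spectral condition}\label{Sec:sufficient}

\subsection{Two lemmas}

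The first lemma turns the spectral condition into a statement about $X$ itself, so that real scalars need no further attention.

\begin{lemma}\label{Lem:division}
Suppose that $T$ has dense range and that $\sigma_e(\til T)\cap\cl\DD\neq\varnothing$. Then there are operators $A,B_k,Q_k\in\Lc(X)$ such that $A$ is not upper semi-Fredholm,
\[
T^k=B_k+Q_kA\quad\text{for all }k\in\NN,\qquad\text{and}\qquad b:=\sup_k\|B_k\|<\infty .
\]
\end{lemma}

\begin{proof}
There is $\lambda\in\cl\DD$ such that $\til T-\lambda$ is not upper semi-Fredholm. Otherwise, by (F2), $\operatorname{ind}(\til T-\lambda)$ would be constant on $\cl\DD$. It would be finite at $\lambda=0$, where the range is closed and dense, and hence finite on all of $\cl\DD$. By (F1) this contradicts the hypothesis.

Let $p(t)=t-\lambda$ if $\lambda\in\KK$, and $p(t)=(t-\lambda)(t-\bar\lambda)$ otherwise. Then $p\in\KK[t]$, and we put $A=p(T)$. If $A$ were bounded below on a closed finite-codimensional subspace $M$, then $p(\til T)$, and hence its factor $\til T-\lambda$, would be bounded below on $M+iM$. So $A$ is not upper semi-Fredholm.

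Divide $t^k=r_k(t)+q_k(t)p(t)$ in $\KK[t]$, with $\deg r_k<\deg p$, and put $B_k=r_k(T)$ and $Q_k=q_k(T)$. If $\lambda\in\KK$, then $B_k=\lambda^kI$. Otherwise $B_k=\alpha_kT+\beta_kI$ with $\alpha_k,\beta_k\in\RR$ and $\alpha_k\lambda+\beta_k=\lambda^k$, so that $|\alpha_k|\leq1/|\operatorname{Im}\lambda|$ and $|\beta_k|\leq1+|\alpha_k|$. In both cases $(B_k)$ is bounded.
\end{proof}

The second lemma adds one dimension while preserving strict norm bounds. For $A\in\Lc(X)$ write
\[
\Jc_A:=\{QA+F:\ Q,F\in\Lc(X),\ F\text{ of finite rank}\}.
\]
The term $F$ will only be needed in Section~\ref{Sec:further}.

\begin{lemma}\label{Lem:extension}
Suppose that $A\in\Lc(X)$ is not upper semi-Fredholm. Let $Y\subset X$ be a dense subspace, $G\subset Y$ a finite-dimensional subspace, $C>0$, and $\Uc\subset\Jc_A$ a finite set with $\|U|_G\|<C$ for all $U\in\Uc$. Then there is $f\in Y\setminus G$ such that $\|U|_{G+\KK f}\|<C$ for all $U\in\Uc$.
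\end{lemma}

\begin{proof}
Choose $0<\eps<1$ with $(1+\eps)\|U|_G\|+3\eps<C$ for all $U\in\Uc$. By the Hahn--Banach theorem and the compactness of the unit sphere of $G$, there are finitely many norm-one functionals $\varphi_i\in X^*$ with $\|g\|\leq(1+\eps)\max_i|\varphi_i(g)|$ for all $g\in G$. Write each $U\in\Uc$ as $Q_UA+F_U$. The common kernel of the $\varphi_i$ and the $F_U$ is closed and finite-codimensional, so $A$ is not bounded below on it. Hence it contains a unit vector $f$ with $\|Uf\|\leq\eps$ for all $U\in\Uc$.

Let $x=g+af$ with $g\in G$ and $a\in\KK$. Since $\varphi_i(x)=\varphi_i(g)$, we have $\|g\|\leq(1+\eps)\|x\|$, and therefore $|a|=\|x-g\|\leq3\|x\|$. It follows that $f\notin G$ and that
\[
\|Ux\|\leq\big((1+\eps)\|U|_G\|+3\eps\big)\|x\| .
\]
Thus $\|U|_{G+\KK f}\|<C$ for all $U\in\Uc$.

Finally, $\|U|_{G+\KK f}\|$ is the maximum of $\|U(g+af)\|/\|g+af\|$ over the compact set of pairs $(g,a)$ with $\|g\|+|a|=1$. It is therefore a continuous function of $f$ on the open set $X\setminus G$, and we may replace $f$ by a nearby vector of $Y$.
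\end{proof}

\subsection{Proof of (iv) $\Rightarrow$ (ii) in Theorem~\ref{The:main}}\label{SubSec:construction}

The subspace $Y=\{y\in X:T^{k_n}y\to y\}$ is dense and lies in $\cl{\operatorname{Ran}T}$, so Lemma~\ref{Lem:division} applies. Put $U_k=T^k-B_k\in\Jc_A$. Starting from $G_0=\{0\}$, we choose subspaces $G_1\subset G_2\subset\cdots$ of $Y$ with $\dim G_n=n$, and terms $l_1<l_2<\cdots$ of $(k_i)$, such that
\begin{equation}\label{eq:invariant}
\|U_{l_j}|_{G_n}\|<b+2\qquad\text{for }1\leq j\leq n .
\end{equation}
Given $G_{n-1}$ and $l_1,\dots,l_{n-1}$, Lemma~\ref{Lem:extension} provides $G_n$ satisfying \eqref{eq:invariant} for $j<n$. As $G_n$ is a finite-dimensional subspace of $Y$, we have $\|T^{k_i}|_{G_n}\|<2$ for all large $i$. Taking such a $k_i$ as $l_n$ gives \eqref{eq:invariant} for $j=n$.

Let $E=\cl{\bigcup_nG_n}$, which is infinite-dimensional. By \eqref{eq:invariant}, $\|T^{l_j}|_E\|\leq2b+2$ for every $j$. Since $T^{l_j}x\to x$ on the dense subspace $\bigcup_nG_n$ of $E$, the same holds on all of $E$.\qed

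\section{Necessity of the spectral condition}\label{Sec:necessary}

\subsection{Divergent orbits}

\begin{proposition}\label{Pro:divergent}
Suppose that $\sigma_e(\til T)\cap\cl\DD=\varnothing$. There are $\rho>1$ and $n_0\in\NN$ such that, for every infinite-dimensional closed subspace $Z\subset X$:
\begin{enumerate}[{\em(a)}]
\item $\|T^n|_Z\|\geq\rho^n$ for all $n\geq n_0$;
\item some $x\in Z$ satisfies $\|T^nx\|\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The class $[\til T]$ is invertible, and its inverse has spectral radius less than $1$. So there are $\rho>1$ and $n_0$ with $\|[\til T]^{-n}\|<\rho^{-n}$ for $n\geq n_0$. For such an $n$ choose $R\in\Lc(\til X)$ with $\|R\|<\rho^{-n}$ and $K=I-R\til T^n$ compact. Every unit vector $z\in Z$ satisfies
\[
1\leq\rho^{-n}\|T^nz\|+\|Kz\| .
\]
A compact operator is not bounded below on an infinite-dimensional real or complex subspace, so $\|Kz\|$ can be made arbitrarily small. This proves (a).

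(b) We use Sokal's choice of signs \cite{So}. Fix $N\geq n_0$ with $\rho^N\geq4$ and put $S_j=T^{jN}|_Z$, so that $\|S_j\|\geq4^j$. Choose unit vectors $z_j\in Z$ with $\|S_jz_j\|\geq\frac34\|S_j\|$. Let $x_0=0$ and $x_j=x_{j-1}\pm3^{-j}z_j$, with the sign chosen so that $\|S_jx_j\|\geq3^{-j}\|S_jz_j\|$. This is possible because $\max\{\|u+v\|,\|u-v\|\}\geq\|v\|$ for all $u,v$. The limit $x\in Z$ of $(x_j)$ satisfies $\|x-x_j\|\leq\frac12\,3^{-j}$, whence
\[
\|T^{jN}x\|\geq\big(\tfrac34-\tfrac12\big)\,3^{-j}\,\|S_j\|\geq\tfrac14\big(\tfrac43\big)^j .
\]
For $(j-1)N<n\leq jN$ we have $\|T^{jN}x\|\leq\big(\max_{0\leq i<N}\|T^i\|\big)\|T^nx\|$. Hence $\|T^nx\|\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{The:main} and Corollary~\ref{Cor:sufficient}}

Statement (ii) implies (i) by definition, and it implies (iii) by the Banach--Steinhaus theorem. If (iv) fails, then part (a) of Proposition~\ref{Pro:divergent} excludes (iii), and part (b) excludes (i). The implication (iv) $\Rightarrow$ (ii), along a subsequence of $(k_n)$, was proved in Subsection~\ref{SubSec:construction}. This proves the theorem.

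The constants in Proposition~\ref{Pro:divergent}(a) do not depend on $Z$. So the hypothesis of the corollary forces (iv), and the theorem applies.\qed

\subsection{Comments on Theorem~\ref{The:main}}

\begin{remark}[\textbf{Origin of the ingredients}]
The index argument in Lemma~\ref{Lem:division} is a special case of the one in \cite[Lemma~5.1]{Lo}. The functionals in Lemma~\ref{Lem:extension} come from Mazur's lemma, and Kato's lemma on small restrictions of an operator also combines them with approximate null vectors; see \cite[Lemma~1.a.6 and Proposition~2.c.4]{LT}. Proposition~\ref{Pro:divergent}(b) is known \cite{GLM,Lo}. That fast growth of norms forces a divergent orbit is also known in a sharp form, obtained from the plank theorem in \cite{MV}.

The simplification comes from three choices. We carry the single inequality \eqref{eq:invariant} through the induction. We divide by a real polynomial instead of moving subspaces between $\til X$ and $X$. And we estimate only the norms $\|T^n|_Z\|$, rather than bounding $T^n$ from below on subspaces or along sequences.
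\end{remark}

\begin{remark}[\textbf{Local quasi-rigidity}]
As in \cite[Remark~4.2]{Lo}, Corollary~\ref{Cor:sufficient} only requires the $E_n$ to lie in the closure of $\{y:T^{k_n}y\to y\}$. Indeed, this closure is $T$-invariant, and the restriction of $T$ to it is quasi-rigid with respect to $(k_n)$.
\end{remark}

\section{Further results: hypercyclic subspaces}\label{Sec:further}

Here we need one more classical fact, due to Herrero, Bourdon and, for real scalars, B\`es (see \cite[Theorem~2.55]{GP}): {\em if $u$ is a hypercyclic vector for $T$, then so is $p(T)u$ for every non-zero $p\in\KK[t]$}. The finite sets of times in the following proof are Barbosa's idea \cite{Ba}.

\begin{proof}[Proof of Theorem~\ref{The:hyp}]
Fix a hypercyclic vector $u$ and let $Y=\{p(T)u:p\in\KK[t]\}$. This is a dense subspace whose non-zero vectors are hypercyclic. Every tail of a dense orbit is dense, so $T$ has dense range and (a) $\Rightarrow$ (b).

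Choose an increasing sequence with $T^{k_n}u\to u$. Then $T^{k_n}y\to y$ on $Y$, so $T$ is quasi-rigid, and by Theorem~\ref{The:main} statement (b) is equivalent to each statement in (d). Choosing instead $T^{k_n}u\to0$ gives $T^{k_n}y\to0$ on $Y$, and the construction of Subsection~\ref{SubSec:construction}, unchanged, shows that (iv) $\Rightarrow$ (c). Also (c) $\Rightarrow$ (iii) by the Banach--Steinhaus theorem.

It remains to prove (iv) $\Rightarrow$ (a). Take $A$, $B_k$ and $b$ from Lemma~\ref{Lem:division}, put $U_k=T^k-B_k$, and let $(u_i)$ be a dense sequence in $X$. We again build $G_1\subset G_2\subset\cdots$ in $Y$ with $\dim G_n=n$. Once $G_n$ is known, choose a bounded projection $P_n$ of $X$ onto $G_n$, and a finite set $\Lambda_n\subset\NN$ with the following property:
\begin{quote}
for every $g\in G_n$ with $\frac1n\leq\|g\|\leq n$ and every $i\leq n$, some $k\in\Lambda_n$ satisfies $\|T^kg-u_i\|<\frac1n$.
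\end{quote}
Such a set exists because these $g$ form a compact set of hypercyclic vectors and each inequality is an open condition on $g$.

The operators $P_n$ and $U_k(I-P_n)$, $k\in\Lambda_n$, belong to $\Jc_A$, and their norms on $G_n$ are $1$ and $0$ respectively. By Lemma~\ref{Lem:extension} we can choose $G_{n+1}$ so that these operators, and those of the earlier steps, have norm less than $2$ on it. Thus all of them have norm at most $2$ on $E=\cl{\bigcup_nG_n}$.

Let $x\in E\setminus\{0\}$ and $d_n=\operatorname{dist}(x,G_n)$, so that $d_n\to0$. Since $I-P_n$ vanishes on $G_n$, we have $\|x-P_nx\|\leq3d_n$ and, for $k\in\Lambda_n$,
\[
\|T^k(x-P_nx)\|\leq b\,\|x-P_nx\|+\|U_k(I-P_n)x\|\leq(3b+2)\,d_n .
\]
Fix $i$. For all large $n$ we have $i\leq n$ and $\frac1n\leq\|P_nx\|\leq n$, so some $k\in\Lambda_n$ satisfies $\|T^kx-u_i\|<\frac1n+(3b+2)d_n$. Hence every $u_i$ lies in the closure of the orbit of $x$, and $E$ is a hypercyclic subspace.
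\end{proof}

\end{document}
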